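# A short proof of the factorization of the CR GJMS operators on Sasakian η-Einstein manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takeuchi proved that, on a Sasakian η-Einstein manifold, the CR invariant powers of the sub-Laplacian are products of explicit second-order operators. We give a short proof for all weights, all orders and all Einstein constants. We extend a function holomorphically along the complexified Reeb flow and multiply it by a suitable weight. The ambient Laplacian preserves this form of extension, and each application produces one factor. The formulas for the $P'$-operator and the $Q'$-curvature follow from the same expression for the Laplacian.

## 1. Introduction

Let $(S,T^{1,0}S,\eta)$ be a strictly pseudoconvex pseudohermitian manifold of dimension $2n+1$, with Reeb field $\xi$ and Levi form $l_{\alpha\bar\beta}$. It is *Sasakian* if its Tanaka–Webster torsion vanishes. It is *Sasakian η-Einstein* with Einstein constant $(n+1)\lambda$ if in addition
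$$\operatorname{Ric}_{\alpha\bar\beta}=(n+1)\lambda\, l_{\alpha\bar\beta},\qquad\lambda\in\mathbb R .$$
Put $\Box_b=-l^{\alpha\bar\beta}\nabla_\alpha\nabla_{\bar\beta}$, $\Delta_b=\Box_b+\overline\Box_b$, and
$$L_\mu=\tfrac12\Delta_b+\tfrac i2\mu\,\xi+\tfrac14\lambda(n-\mu)(n+\mu).$$
The CR GJMS operators $P_{w,w'}$, the operator $P'_\eta$ and the curvature $Q'_\eta$ are recalled in Section 2. We prove the following results, which are Theorems 1.1–1.3 of Takeuchi [T].

**Theorem 1.** *Let $S$ be Sasakian η-Einstein with Einstein constant $(n+1)\lambda$. If $w,w'\in\mathbb R$ and $k=w+w'+n+1$ is a positive integer, then*
$$P_{w,w'}=\prod_{j=0}^{k-1}L_{w'-w+k-2j-1}.$$

**Theorem 2.** *On such a manifold $Q'_\eta=2(n!)^2\lambda^{n+1}$, and every CR pluriharmonic function $\Upsilon$ satisfies*
$$P'_\eta\Upsilon=n!\prod_{j=0}^{n}\Big(\frac1n\Delta_b+j\lambda\Big)\Upsilon=\frac1n\,P_{-1,-1}\big(\Delta_b^2+n^2\lambda\Delta_b\big)\Upsilon .$$
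*Here $P_{-1,-1}$ is the identity when $n=1$.*

### Previous proofs

For the model cases, the Heisenberg group and the sphere, these formulas go back to Graham [Gr] and Branson–Fontana–Morpurgo [BFM]. I know of two proofs for general $S$.

* Takeuchi [T] derives commutation relations among the ambient Laplacian $\boldsymbol\Delta$, powers of a fibre coordinate $a$, and $[\boldsymbol\Delta,a]$. This uses Ricci-flatness and a computation with the ambient Levi-Civita connection. An induction then gives an operator identity for $\boldsymbol\Delta^k$ whose factors restrict to $S$. The formula for $P'_\eta$ needs a second operator identity and a separate computation with logarithms.
* Case and Gover [CG] develop an algorithm that expresses the operators in CR tractor calculus, and then use a parallel tractor. They obtain Theorem 1 for $w=w'$ and $k\le n+1$, the value of $Q'_\eta$, and the first formula for $P'_\eta$.

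The conformal analogue of Theorem 1 is due to Gover [Go] and Fefferman–Graham [FG]. It has a short proof by a good choice of ambient extension; see Matsumoto [M, Lemma 4.1] and, for Einstein products, Case–Malchiodi [CM, Lemma 2.2]. I borrow that strategy.

### What is new

The theorems are known, and the contribution is the proof. Its key step is the identity
$$\boldsymbol\Delta\big(a^wb^{w'}F\big)=a^{w-1}b^{w'-1}L_{n+2w'}F,\qquad b=\bar a\,r^{2\lambda}.$$
It holds for all $w,w'$, on the ambient space and not merely over $S$, whenever $F$ is holomorphic along the complexified Reeb orbits in the cone $\mathbb R_+\times S$. The function $L_{n+2w'}F$ has the same property, so Theorem 1 follows by applying the identity $k$ times.

This replaces both the commutator calculus of [T] and the tractor calculus of [CG]. We use no ambient connection or curvature and no spectral theory, and we treat all values of $\lambda$ at once. The ambient potential and its Hessian (6) are Takeuchi's. We rederive them, so that no result of [T] or [CG] is assumed.

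## 2. Definitions

We follow the conventions of [T], with $d^c=\frac i2(\bar\partial-\partial)$. Everything is local, and we fix local branches of all powers.

The cone $X=\mathbb R_+\times S$ of a Sasakian manifold is a complex manifold [BG]. Its complex structure extends that of the contact distribution and sends $r\partial_r$ to $\xi$, where $r$ is the coordinate on $\mathbb R_+$. We identify $S$ with $\{r=1\}$. Then $\eta=d^c\log r^2$.

The *ambient space* is the canonical bundle $K_X$ with its zero section removed. A local holomorphic frame $\Omega$ of $K_X$ gives a fibre coordinate $a$, in which the tautological form is $\boldsymbol\zeta=a^{n+2}\Omega$. Put $E=a\partial_a$. The functions of *degree* $(w,w')$ are those of the form $a^w\bar a^{w'}F$, with $F$ a function on $X$.

A *Fefferman defining function* is a defining function $\boldsymbol\rho$ of degree $(1,1)$ for the hypersurface over $S$ that satisfies
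$$(dd^c\boldsymbol\rho)^{n+2}=-\frac{(n+1)!}{n+2}\;i^{(n+2)^2}\,d\boldsymbol\zeta\wedge\overline{d\boldsymbol\zeta}\tag{1}$$
up to a factor $1+O(\boldsymbol\rho^{n+2})$. The ambient metric $\boldsymbol g$ is the complex Hessian of $\boldsymbol\rho$. Its Laplacian is the real operator $\boldsymbol\Delta=-\boldsymbol g^{A\bar B}\partial_A\partial_{\bar B}$.

In Section 3 we find an exact solution of (1) of the form $\boldsymbol\rho=|a|^2\rho$, where $\rho$ is a defining function of $S$ with $d^c\rho|_S=\eta$. In terms of it, the definitions of Gover–Graham [GG] and Hirachi [H] read
$$P_{w,w'}f=a^{k-w}\bar a^{k-w'}\boldsymbol\Delta^k\big(a^w\bar a^{w'}\tilde f\big)\big|_S,\qquad k=w+w'+n+1,\tag{2}$$
$$P'_\eta\Upsilon=-|a|^{2n+2}\boldsymbol\Delta^{n+1}\big(\tilde\Upsilon\log|a|^2\big)\big|_S,\qquad Q'_\eta=|a|^{2n+2}\boldsymbol\Delta^{n+1}\big((\log|a|^2)^2\big)\big|_S.\tag{3}$$
Here $\tilde f$ is any smooth extension of $f$ to $X$, and $\tilde\Upsilon$ is a smooth extension of $\Upsilon$ that is pluriharmonic on the side $r<1$.

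For $k\le n+1$, the operator on densities underlying (2) is independent of the Fefferman defining function [GG, Theorem 1.1]. For larger $k$ a choice is needed, and ours is the one made in [T].

For completeness, we recall the standard reason why (2) does not depend on $\tilde f$. Homogeneity gives $\boldsymbol g^{A\bar B}\boldsymbol\rho_{\bar B}\partial_A=E$, so $[\boldsymbol\Delta,\boldsymbol\rho]=-(E+\bar E+n+2)$. Hence, for $U$ of degree $(w-1,w'-1)$,
$$[\boldsymbol\Delta^k,\boldsymbol\rho]\,U=-\sum_{j=0}^{k-1}(k-1-2j)\,\boldsymbol\Delta^{k-1}U=0,$$
and $\boldsymbol\Delta^k(\boldsymbol\rho U)$ vanishes over $S$. Taking $\tilde f$ independent of $r$ shows that $P_{w,w'}$ is a differential operator on $S$.

## 3. The ambient Laplacian

### Coordinates

The vector field $Z=\frac12(r\partial_r-i\xi)$ is holomorphic, because the dilations of $X$ are biholomorphic. Choose holomorphic coordinates $(v,z^1,\dots,z^n)$ with $Z=\partial_v$. The function $s=\log r^2$ satisfies $Zs=\bar Zs=1$, so
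$$s=v+\bar v+\varphi(z)$$
for a smooth real function $\varphi$. Subscripts on $\varphi$ will denote partial derivatives. The fields
$$Z_\alpha=\partial_\alpha-\varphi_\alpha Z,\qquad \xi=i(Z-\bar Z)$$
annihilate $s$. The $Z_\alpha$ form a frame of $T^{1,0}S$ with admissible coframe $dz^\alpha$. Since $d\eta=i\partial\bar\partial s$, we have $l_{\alpha\bar\beta}=\varphi_{\alpha\bar\beta}$.

The forms $\omega_{\alpha\bar\beta}=\varphi_{\alpha\bar\beta\gamma}dz^\gamma$ satisfy the structure equations $dl_{\alpha\bar\beta}=\omega_{\alpha\bar\beta}+\omega_{\bar\beta\alpha}$ and $dz^\alpha\wedge\omega_\alpha{}^\beta=0$. They are therefore the Tanaka–Webster connection forms. In particular $\nabla_{Z_\alpha}\bar Z_\beta=0$ and $\omega_\alpha{}^\alpha=\partial\log\det l$. Together with $[Z_\alpha,\bar Z_\beta]=-il_{\alpha\bar\beta}\xi$, this gives the familiar formulas
$$\operatorname{Ric}_{\alpha\bar\beta}=-\partial_\alpha\partial_{\bar\beta}\log\det l,\qquad \Box_b=-l^{\alpha\bar\beta}Z_\alpha\bar Z_\beta=\tfrac12\Delta_b+\tfrac{in}2\xi.\tag{4}$$
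Consequently
$$L_{n+2w'}=\Box_b+iw'\xi-\lambda w'(n+w').\tag{5}$$

These expressions define $\Box_b$, $\Delta_b$ and $L_\mu$ as operators on $X$ that are tangent to the level sets of $s$. Their coefficients depend only on $z$, so they commute with $Z$, with $\bar Z$, and with each other.

### The metric

Put
$$u=e^{\lambda s}=r^{2\lambda},\qquad \rho=\int_0^se^{\lambda x}\,dx.$$
Then $d\rho=u\,ds$ and $u-\lambda\rho=1$, and $d^c\rho|_S=\eta$.

Let $\Omega=H\,dv\wedge dz^1\wedge\dots\wedge dz^n$, with $H$ holomorphic and nowhere zero, and set $\boldsymbol\rho=|a|^2\rho$. In the coordinates $(a,v,z)$, the frame $(E,Z,Z_\alpha)$ is dual to $(da/a,\partial s,dz^\alpha)$. Applying $\partial$ to $\bar\partial\boldsymbol\rho=|a|^2(\rho\,d\bar a/\bar a+u\,\bar\partial s)$, we find in this frame
$$\boldsymbol g=|a|^2\begin{pmatrix}\rho&u&0\\u&\lambda u&0\\0&0&u\,l\end{pmatrix},\qquad \boldsymbol g^{-1}=|a|^{-2}\begin{pmatrix}-\lambda&1&0\\1&-\rho/u&0\\0&0&u^{-1}l^{-1}\end{pmatrix}.\tag{6}$$

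The form $d\boldsymbol\zeta$ takes the value $(n+2)a^{n+2}H$ on the frame, so (1) says that $\det\boldsymbol g=-|a|^{2n+4}|H|^2$. By (6), this is the equation
$$|H|^2=u^{n+1}\det l .$$
By (4) and the Einstein condition,
$$\partial\bar\partial\log\big(u^{n+1}\det l\big)=\big((n+1)\lambda\, l_{\alpha\bar\beta}-\operatorname{Ric}_{\alpha\bar\beta}\big)\,dz^\alpha\wedge d\bar z^\beta=0 .$$
Hence a holomorphic solution $H$ exists locally, and we fix one. This is our only use of the Einstein condition.

The frame $\Omega$ for which $|a|^2\rho$ solves (1) is thus unique up to a constant of modulus one. So $\boldsymbol\rho$ is globally defined, and (2) and (3) do not depend on the local choices. The defining function used in [T] is an exact solution of the same form $|a|^2\rho$, so it coincides with ours.

### The Laplacian

For $(1,0)$-fields $V$ and $W$ with $W$ holomorphic, we have $\partial\bar\partial U(V,\bar W)=V\bar WU$. This applies to $W=E$ and $W=Z$. Since $\bar Z_\beta=\partial_{\bar\beta}-\varphi_{\bar\beta}\bar Z$, we also have
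$$\partial\bar\partial U(Z_\alpha,\bar Z_\beta)=Z_\alpha\bar Z_\beta U+l_{\alpha\bar\beta}\bar ZU .$$
Contracting with $-\boldsymbol g^{-1}$ gives
$$|a|^2\boldsymbol\Delta=E(\lambda\bar E-\bar Z)-Z\bar E+u^{-1}\big(\rho Z\bar Z-n\bar Z+\Box_b\big).\tag{7}$$

## 4. Proof of Theorem 1

We choose extensions that are annihilated by $\lambda\bar E-\bar Z$, so that the first term of (7) drops out. (This vector field equals $\bar a\,[\boldsymbol\Delta,a]$, a multiple of the commutator studied in [T].) Put $b=\bar au$.

**Lemma.** *Let $F$ be a smooth function on an open subset of $X$ with $\bar ZF=0$. Then for all $w,w'\in\mathbb R$,*
$$\boldsymbol\Delta\big(a^wb^{w'}F\big)=a^{w-1}b^{w'-1}L_{n+2w'}F .$$

*Proof.* The function $U=a^wb^{w'}F$ satisfies
$$\bar EU=w'U,\qquad \bar ZU=\lambda w'U,\qquad ZU=(\bar Z-i\xi)U=(\lambda w'-i\xi)U .$$
Multiply (7) by $u$ and use $u-\lambda\rho=1$:
$$\begin{aligned}ab\,\boldsymbol\Delta U&=\big(\Box_b-w'(u-\lambda\rho)Z-n\lambda w'\big)U\\&=\big(\Box_b+iw'\xi-\lambda w'(n+w')\big)U .\end{aligned}$$
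By (5), this is $L_{n+2w'}U$. Finally, $L_{n+2w'}$ commutes with multiplication by $a^wb^{w'}$, which depends only on $a$, $\bar a$ and $s$. ∎

*Proof of Theorem 1.* Both sides are differential operators on $S$. Use $z$ and $t=\operatorname{Im}v$ as coordinates on $S$. Every finite jet is the jet of a polynomial, so it suffices to compare the two sides on functions $f(z,t)$ that are polynomial in $t$.

On $S$ we have $v+\varphi/2=it$. Therefore
$$F=f\big(z,\,-i(v+\varphi(z)/2)\big)$$
extends $f$ and satisfies $\bar ZF=0$. Each $L_\mu$ commutes with $\bar Z$, so we may apply the Lemma $k$ times:
$$\boldsymbol\Delta^k\big(a^wb^{w'}F\big)=a^{w-k}b^{w'-k}\prod_{j=0}^{k-1}L_{n+2w'-2j}\,F .$$
Since $u=1$ on $S$, we may take $\tilde f=u^{w'}F$ in (2). This gives
$$P_{w,w'}f=\prod_{j=0}^{k-1}L_{n+2w'-2j}\,f .$$
As $n+2w'=w'-w+k-1$, this is the stated formula. ∎

## 5. Proof of Theorem 2

Let $G$ be a function defined near a point of $S$ on the side $r\le1$, smooth up to $S$ and holomorphic for $r<1$. Then $ZG$ is another such function. We have $\bar ZG=\Box_bG=0$, so (4) gives
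$$\Delta_bG=nZG.\tag{8}$$
Likewise, (7) gives $\boldsymbol\Delta(|a|^{2w}G)=-w|a|^{2w-2}(Z-w\lambda)G$. Iterating, we get for every real $w$ and every integer $k\ge0$
$$|a|^{2k}\boldsymbol\Delta^k\big(|a|^{2w}G\big)=|a|^{2w}\prod_{j=0}^{k-1}\Big[(j-w)\big(Z+(j-w)\lambda\big)\Big]G.\tag{9}$$
We now differentiate in the weight, in the spirit of Branson's definition of $Q$-curvature [B].

**The $Q'$-curvature.** Take $G=1$ and $k=n+1$. The right side of (9) is $(n!)^2\lambda^{n+1}w^2+O(w^3)$. By (3), the second $w$-derivative of the left side at $w=0$ restricts to $Q'_\eta$. Hence $Q'_\eta=2(n!)^2\lambda^{n+1}$.

**The $P'$-operator.** On the side $r\le1$, the form $\partial\tilde\Upsilon$ is closed and smooth up to $S$. A local primitive $G$ is a function of the kind considered above, and after adding a constant we have $\tilde\Upsilon=G+\bar G$ there. By continuity, (3) can be computed from this side. All three operators in the theorem are real, so it suffices to compare them on $G$.

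Take $k=n+1$ in (9) and differentiate once at $w=0$:
$$-|a|^{2n+2}\boldsymbol\Delta^{n+1}\big(G\log|a|^2\big)=n!\prod_{j=0}^n(Z+j\lambda)\,G.\tag{10}$$
By (3) and (8), this is the first formula for $P'_\eta$.

For the second formula, take $w=-1$ and $k=n-1$ in (9). This shows that $P_{-1,-1}$ acts on boundary values of holomorphic functions as
$$(n-1)!\prod_{j=1}^{n-1}(Z+j\lambda).$$
By (8), $\frac1n(\Delta_b^2+n^2\lambda\Delta_b)G$ is the holomorphic function $nZ(Z+n\lambda)G$. Applying the displayed operator to it gives the right side of (10). ∎
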